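\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{^{\mathsf{T}}}
\DeclareMathOperator{\poly}{poly}

\newcommand{\defproblem}[3]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\end{center}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{One Reduction for the Fine-Grained Equivalence of\\ Problems Related to Integer Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rohwedder and W\k{e}grzycki showed that a running time of $2^{O(m^{2-\eps})}\poly(n)$ is attainable either for all or for none of six problems: Integer Linear Programming with $m$ constraints and constant coefficients, its $0/1$ special case, binary Closest String, Discrepancy Minimization, Set Multi-Cover, and Set Multi-Packing. Their proof treats the problems one at a time. We give a shorter proof that builds a single set system from an integer program. Every set contains half of the points, and the system is closed under complements. These two properties make it an instance of all five other problems at once, without any problem-specific gadget.
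\end{abstract}

\section{Introduction}

Integer programs are tractable when they have few variables, by Lenstra's algorithm~\cite{Len}, and also when they have few equations with small coefficients, as first shown by Papadimitriou~\cite{Pap}. In the second setting, let $m$ be the number of equations and $\Delta$ a bound on the coefficients. If the variables are only required to be nonnegative, then time $(m\Delta)^{O(m)}\poly(n)$ suffices~\cite{EW,JR}. We are concerned with the version that also has upper bounds.

\defproblem{Integer Linear Programming (ILP)}
{$A\in\{-\Delta,\dots,\Delta\}^{m\times n}$, $b\in\mathbb Z^m$, and $\ell,u\in\mathbb Z^n_{\ge0}$.}
{Compute an integer vector $x$ with $Ax=b$ and $\ell\le x\le u$, if there is one.}

In \textsc{Binary ILP}, the bounds are $0\le x_i\le1$. Eisenbrand and Weismantel~\cite{EW} solve both problems in time $(m\Delta)^{O(m^2)}\poly(n)$. Chen, Mao, and Zhang~\cite{CMZ} recently made the exponent of $\Delta$ linear in $m$, but their bound is for fixed $m$ and hides a factor that depends on it. For constant $\Delta$, the \emph{ILP Hypothesis} of Rohwedder and W\k{e}grzycki~\cite{RW} asserts that the exponent cannot be lowered to $O(m^{2-\eps})$. They tied this question to the following problems. We write $[n]=\{1,\dots,n\}$. As in~\cite{RW}, sets and strings may be repeated.

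\defproblem{Closest String with Binary Alphabet}
{$s_1,\dots,s_m\in\{0,1\}^n$.}
{Compute $x\in\{0,1\}^n$ whose largest Hamming distance to an $s_j$ is minimum.}

\defproblem{Discrepancy Minimization}
{$S_1,\dots,S_m\subseteq[n]$.}
{Compute $\chi\colon[n]\to\{-1,1\}$ for which $\max_j|\sum_{i\in S_j}\chi(i)|$ is minimum.}

\defproblem{Set Multi-Cover (respectively, Set Multi-Packing)}
{$S_1,\dots,S_n\subseteq[m]$ and $b\in\mathbb N$.}
{Compute a smallest (largest) $I\subseteq[n]$ such that every $v\in[m]$ lies in $S_i$ for at least (at most) $b$ indices $i\in I$.}

Call an algorithm \emph{fast} if it runs in time $2^{O(m^{2-\eps})}\poly(n)$ for some $\eps>0$. We may always take $\eps\le1$ and $m\ge2$. Time is measured in arithmetic operations, including rounding. The proof is the same for bit operations if $\poly(n)$ is read as a polynomial in the input length. We give a new proof of the main theorem of~\cite{RW}.

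\begin{theorem}[Rohwedder and W\k{e}grzycki]\label{thm:main}
If one of the following statements holds, then all of them do.
\begin{enumerate}[label=(\arabic*),noitemsep]
\item \textsc{ILP} with $\Delta=O(1)$ has a fast algorithm.
\item \textsc{Binary ILP} with $A\in\{0,1\}^{m\times n}$ and $n\le m^{O(m)}$ has a fast algorithm.
\item \textsc{Closest String with Binary Alphabet} has a fast algorithm.
\item \textsc{Discrepancy Minimization} has a fast algorithm.
\item \textsc{Set Multi-Cover} has a fast algorithm.
\item \textsc{Set Multi-Packing} has a fast algorithm.
\end{enumerate}
\end{theorem}

That (1) implies the other statements is routine. All five converses come from one construction. A nonempty list $\cS$ of subsets of $V$ is \emph{balanced} if every member has exactly $|V|/2$ points and the complement of every member is again a member. A set $X\subseteq V$ \emph{halves} $\cS$ if $|X\cap S|=|S|/2$ for all $S\in\cS$.

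\begin{theorem}\label{thm:halving}
Fix $\Delta\ge1$. Given an instance of \textsc{ILP}, one can in time $m^{O(m)}\poly(n)$ either detect that it is infeasible, or construct a balanced system that can be halved if and only if the instance is feasible. The system has $M=O(m\log m)$ sets on $N\le\min\{m^{O(m)},2^M\}$ points, and $4$ divides $N$. A halving set yields a solution of the instance within the same time.
\end{theorem}

\subsection{Relation to earlier proofs}

The proof in~\cite{RW} first reduces to binary ILP with a $0/1$ matrix, using binary expansions and five families of auxiliary variables. Three further constructions lead to Closest String, Discrepancy Minimization, and Set Multi-Cover. Two of them pass through non-uniform variants of the target problem. Set Multi-Packing is then reached by a duality.\footnote{In the September 2024 arXiv version, the duality says that complementing all sets and replacing $b$ by $n-b$ turns a cover optimum $k$ into a packing optimum $n-k$. This needs a correction: for $m=n=2$, $S_1=\{1\}$, $S_2=\{2\}$, and $b=1$, both optima are $2$. The present proof does not use it.} Soheil, Simonov, and Friedrich~\cite{SSF} independently reduced ILP to Closest String. Here, Lemmas~\ref{lem:bisection} and~\ref{lem:sets} and Claim~\ref{cl:five} replace all of these steps.

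Several ingredients are borrowed. The preprocessing in Lemma~\ref{lem:binary} is that of~\cite{RW}, except that an older and weaker proximity bound suffices. Also from~\cite{RW} are the ideas of tying variables together by repeated doubling, and of making inequalities tight with complemented rows and a fixed number of ones. Lemma~\ref{lem:bisection} is a vector version of Karp's reduction from Subset Sum to Partition~\cite{Karp}. Closest String with radius half the length goes back to Frances and Litman~\cite{FL}. To our knowledge, the use of a balanced system as the common instance and the permutation construction of Lemma~\ref{lem:sets} are new.

Our constants depend on $\Delta$ through a factor $(2\Delta+2)!$. This is harmless for Theorem~\ref{thm:main}, but we do not recover the separate results of~\cite{RW} for growing $\Delta$.

\section{Reductions}

A reduction may multiply $m$ by $O(\log m)$ and spend time $m^{O(m)}\poly(n)$, because for $0<\eps\le1$ we have
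\begin{equation}\label{eq:time}
2^{O((m\log m)^{2-\eps})}\cdot m^{O(m)}\le 2^{O(m^{2-\eps/2})}.
\end{equation}
Section~\ref{sec:five} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:halving}, and Section~\ref{sec:ilp} proves the latter; see Figure~\ref{fig:overview}. We write $\one$ for an all-ones vector and $|x|$ for the number of ones in a binary vector $x$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,box/.style={draw,align=center,minimum height=9mm}]
\node[box] (a) at (0,0) {ILP\\ $\Delta=O(1)$};
\node[box] (b) at (3.8,0) {Binary ILP\\ $\Delta=O(1)$};
\node[box] (c) at (7.6,0) {Bisecting\\ a matrix};
\node[box] (d) at (11.6,0) {Halving a\\ balanced system};
\node[box] (e) at (5.7,-1.5) {Problems in Statements (2)--(6)};
\draw[->] (a) -- node[above] {Lemma~\ref{lem:binary}} (b);
\draw[->] (b) -- node[above] {Lemma~\ref{lem:bisection}} (c);
\draw[->] (c) -- node[above] {Lemma~\ref{lem:sets}} (d);
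\draw[->] (d) |- node[pos=0.75,above] {Claim~\ref{cl:five}} (e);
\draw[->] (e) -| node[pos=0.25,above] {Lemma~\ref{lem:models}} (a);
\end{tikzpicture}
\caption{The proof is a single cycle of reductions.}
\label{fig:overview}
\end{figure}

\subsection{Strings, discrepancy, covering, and packing}\label{sec:five}

\begin{lemma}\label{lem:models}
In Theorem~\ref{thm:main}, Statement (1) implies Statements (2)--(6).
\end{lemma}

\begin{proof}
Statement (2) is a special case. For the others, try every bound $d\in\{0,\dots,n\}$ on the objective and describe a solution by $x\in\{0,1\}^n$:
\begin{align*}
&\text{Closest String:} && |s_j|+\textstyle\sum_i(1-2s_j[i])\,x_i\le d\quad(j\in[m]),\\
&\text{Discrepancy, with $\chi=2x-\one$:} && (|S_j|-d)/2\le\textstyle\sum_{i\in S_j}x_i\le(|S_j|+d)/2\quad(j\in[m]),\\
&\text{Multi-Cover:} && |x|\le d,\quad\textstyle\sum_{i:\,v\in S_i}x_i\ge b\quad(v\in[m]),\\
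&\text{Multi-Packing:} && |x|\ge d,\quad\textstyle\sum_{i:\,v\in S_i}x_i\le b\quad(v\in[m]).
\end{align*}
Each condition restricts some $r\T x$, with $r\in\{-1,0,1\}^n$, to a range of integers $\{\alpha,\dots,\beta\}\subseteq[-n,n]$. Skip $d$ if a range is empty. Otherwise write each condition as $r\T x-y=\alpha$ with a new variable $0\le y\le\beta-\alpha$. This is an ILP with $\Delta=1$, at most $m+1$ equations, and at most $n+m+1$ variables.
\end{proof}

\begin{lemma}\label{lem:converse}
In Theorem~\ref{thm:main}, each of Statements (2)--(6) implies Statement (1).
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:halving} to the given ILP. Unless it detects infeasibility, we obtain a balanced system $\cS$ of $M$ sets on $N$ points $V$, and it remains to look for a halving set. We identify subsets of $V$ with their incidence vectors.

\begin{claim}\label{cl:five}
For $X\subseteq V$, each of the following conditions holds if and only if $X$ halves $\cS$.
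\begin{enumerate}[label=(\alph*),noitemsep]
\item $|X\cap S|=N/4$ for all $S\in\cS$.
\item $X$ has Hamming distance at most $N/2$ from $\emptyset$, from $V$, and from every $S\in\cS$.
\item The coloring that is $1$ on $X$ and $-1$ elsewhere has discrepancy $0$ on $\cS$.
\item $|X\cap S|\ge N/4$ for all $S\in\cS$, and $|X|\le N/2$.
\item $|X\cap S|\le N/4$ for all $S\in\cS$, and $|X|\ge N/2$.
\end{enumerate}
\end{claim}

We prove the claim below. Condition (a) is a binary ILP with a $0/1$ matrix, $M$ rows, and $N\le2^M$ columns. Condition (b) is a Closest String instance with $M+2$ strings, and (c) is a Discrepancy Minimization instance with $M$ sets. Conditions (d) and (e) are Multi-Cover and Multi-Packing instances with $b=N/4$: the universe is $\cS$, and each point $v\in V$ contributes the set $\{S\in\cS:v\in S\}$.

Run the assumed fast algorithm on the corresponding instance. If a halving set exists, then the output meets the stated condition, and so it is a halving set. By~\eqref{eq:time}, the whole procedure is fast.
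\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:five}]
Conditions (a) and (c) restate the definition. For $S\in\cS$ we have $V\setminus S\in\cS$ and
\[
|X|=|X\cap S|+|X\cap(V\setminus S)|,\qquad |X\mathbin{\triangle}S|=|X|+N/2-2|X\cap S|.
\]
Under (a), these identities give $|X|=N/2$ and $|X\mathbin{\triangle}S|=N/2$, so (b), (d), and (e) hold. Under (d) or (e), the first identity makes every inequality tight, which gives (a). Under (b), the distances to $\emptyset$ and $V$ force $|X|=N/2$, and then the second identity gives (d).
\end{proof}

\subsection{Integer Linear Programming}\label{sec:ilp}

We now prove Theorem~\ref{thm:halving} in three steps. Throughout, $\Delta\ge1$ is a constant.

\subsubsection{From integer ranges to few binary variables}

This standard step is the only one that uses outside results. A real solution of an integer system $Gx\le h$ can be found, if one exists, with a number of arithmetic operations polynomial in the encoding length of $G$~\cite{Tar}. We also need the following proximity theorem, stated for the zero objective.

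\begin{theorem}[Cook, Gerards, Schrijver, and Tardos~\cite{CGST}]\label{thm:prox}
Let $G$ be an integer matrix with $n$ columns whose subdeterminants have absolute value at most $\Gamma$. If $Gx\le h$ has an integer solution, then every real solution is within $\ell_\infty$-distance $n\Gamma$ of an integer solution.
\end{theorem}

\begin{lemma}\label{lem:binary}
In time $m^{O(m)}\poly(n)$, an instance of \textsc{ILP} can be found infeasible or reduced to an instance of \textsc{Binary ILP} with the same $m$ and $\Delta$ and with $m^{O(m)}$ variables.
\end{lemma}

\begin{proof}
We may assume $\ell\le u$. Replace each group of variables with equal columns by their sum, adding up their bounds. A value of the sum can later be split greedily. Now $n\le(2\Delta+1)^m$.

Compute a real solution $x^*$, and report infeasibility if there is none. The system $Ax=b$, $\ell\le x\le u$ has the rows of $\pm A$ and $\pm I$, so its subdeterminants are at most $m!\,\Delta^m\le(m\Delta)^m$ in absolute value. By Theorem~\ref{thm:prox}, we may restrict $x_i$ to the integers of $[\ell_i,u_i]$ within distance $R=n(m\Delta)^m$ of $x_i^*$. These form a nonempty range $\{\alpha_i,\dots,\beta_i\}$. Substitute for $x_i$ the constant $\alpha_i$ plus a sum of $\beta_i-\alpha_i\le2R$ binary variables. There are at most $2Rn=m^{O(m)}$ of them in total.
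\end{proof}

\subsubsection{From a right-hand side to a bisection}

A \emph{bisection} of a matrix $B$ with $q$ columns is a vector $w\in\{0,1\}^q$ with $Bw=0$ and $|w|=q/2$. Consider the program $Ax=b$, $x\in\{0,1\}^n$. We may assume $\|b\|_\infty\le\Delta n$, as it is infeasible otherwise. The plan is to add two large columns $-b$ and $b-A\one$, of which a bisection must take exactly one. To keep the entries small, we cut both columns into pieces and tie the pieces together.

Let $L=2^k$ be the least power of two greater than $2\Delta n$. Choose $P,Q\in\{-1,0,1\}^{m\times L}$ with
\[
P\one=-b,\qquad Q\one=b-A\one .
\]
This is possible because the entries on the right have absolute value less than $L$. Let $Hy=0$ denote the $k$ equations
\[
y_1+\dots+y_h-y_{h+1}-\dots-y_{2h}=0\qquad(h=1,2,4,\dots,L/2).
\]
Its binary solutions are exactly $0$ and $\one$: if the first $h$ entries are equal, then their sum is $0$ or $h$, which forces the next $h$ entries to take the same value. With column blocks of widths $n,n,L,L$, put
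\[
B=\begin{pmatrix}A&0&P&Q\\0&0&H&0\\0&0&0&H\end{pmatrix}.
\]
Note that $B\one=0$ and that all entries of $B$ lie in $\{-\Delta,\dots,\Delta\}$.

\begin{lemma}\label{lem:bisection}
The program $Ax=b$, $x\in\{0,1\}^n$ is feasible if and only if $B$ has a bisection. For every bisection $w$, the first block of $w$ or of $\one-w$ is a solution.
\end{lemma}

\begin{proof}
If $Ax=b$, then $(x,\one-x,\one,0)$ is a bisection. Conversely, let $w=(x,x',y,z)$ be a bisection. Then $y,z\in\{0,\one\}$. Since $|w|=n+L$ lies strictly between $2n$ and $2L$, exactly one of $y,z$ equals $\one$. As $B\one=0$, the vector $\one-w$ is also a bisection, so we may assume $y=\one$ and $z=0$. The first $m$ rows now read $Ax-b=0$.
\end{proof}

\subsubsection{From small coefficients to a balanced system}

Let $B\in\{-\Delta,\dots,\Delta\}^{p\times q}$ satisfy $B\one=0$. We make several copies of each variable and write each coefficient in unary across the copies, in every possible order. The different orders will force the copies to agree in aggregate. Put
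\[
D=\Delta+1,\qquad T=\{-\Delta,\dots,\Delta+1\},\qquad V=[q]\times T,
\]
so that $|T|=2D$. For each row $j\in[p]$ and each permutation $\pi$ of $T$, let
\[
S_{j,\pi}=\{(i,t)\in V:\ \pi(t)\le B_{ji}\}.
\]
Let $\cS$ consist of these sets and their complements. For $w\in\{0,1\}^q$, write $X_w=\{i:w_i=1\}\times T$.

\begin{lemma}\label{lem:sets}
The system $\cS$ is balanced. If $w$ is a bisection of $B$, then $X_w$ halves $\cS$. If $X$ halves $\cS$, then the incidence vector $w$ of $\{i:(i,0)\in X\}$ is a bisection of $B$.
\end{lemma}

\begin{proof}
For each $i$, exactly $D+B_{ji}$ of the $2D$ points $(i,t)$ lie in $S_{j,\pi}$. Hence, for every $w\in\{0,1\}^q$,
\[
|X_w\cap S_{j,\pi}|=D|w|+(Bw)_j,\qquad |X_w\setminus S_{j,\pi}|=D|w|-(Bw)_j .
\]
Taking $w=\one$ gives $|S_{j,\pi}|=Dq=|V|/2$, so $\cS$ is balanced. Both counts equal $Dq/2$ for all $j$ exactly when $|w|=q/2$ and $Bw=0$. Thus $X_w$ halves $\cS$ if and only if $w$ is a bisection.

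Now let $X$ halve $\cS$, and let $w$ be as in the statement. It suffices to show that $X_w$ halves $\cS$ too. Fix a row $j$, and let $I_a=\{i:B_{ji}=a\}$ for $a\in\{-\Delta,\dots,\Delta\}$. Given such an $a$ and $t\in T\setminus\{0\}$, choose $\pi$ with $\pi(0)=a$ and $\pi(t)=a+1$, and let $\pi'$ be $\pi$ with these two values exchanged. Then $S_{j,\pi'}$ arises from $S_{j,\pi}$ by removing $I_a\times\{0\}$ and adding $I_a\times\{t\}$. Both sets contain $|V|/4$ points of $X$, so
\[
|X\cap(I_a\times\{t\})|=|X\cap(I_a\times\{0\})|=|X_w\cap(I_a\times\{t\})| .
\]
This also holds for $t=0$. Every set of $\cS$ that comes from row $j$ is a disjoint union of cells $I_a\times\{t\}$. It therefore contains as many points of $X_w$ as of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halving}]
Apply Lemmas~\ref{lem:binary}, \ref{lem:bisection}, and~\ref{lem:sets} in turn. After the first step there are $m^{O(m)}$ variables, so $2^k=m^{O(m)}$ and $k=O(m\log m)$. The matrix $B$ has $m+2k$ rows and an even number $q\le4\cdot2^k$ of columns. Hence
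\[
M=2\,(2D)!\,(m+2k)=O(m\log m),\qquad N=2Dq\le8D\cdot2^k=m^{O(m)},
\]
and $4$ divides $N$. Moreover, $N\le2^{(2D)!+k}\le2^M$. Each step is explicit and maps solutions back within time $m^{O(m)}\poly(n)$.
\end{proof}

Together with Lemmas~\ref{lem:models} and~\ref{lem:converse}, this completes the proof of Theorem~\ref{thm:main}.

\end{document}
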